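# Monotonicity and sign of the Casimir–Polder entropy of an atom outside a spherical plasma shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interaction entropy of an isotropic ground-state atom and a thin plasma sphere is studied with all multipoles and full retardation retained. We prove that at every separation and temperature it is a strictly decreasing function of the plasma parameter $Q=\Omega R$. For $Q\le 1/10$ it is positive for all atoms, separations and temperatures, which covers the fullerenes. At large separations we find the exact value $Q_\infty$ above which a region of negative entropy appears, and show that $114/23\le Q_\infty<6$. Hence there is a universal threshold for negative entropy, lying between $1/10$ and $6$.

## 1. Introduction

At nonzero temperature the dispersion force between an atom and a body derives from a free energy, and so carries an entropy [1]. This interaction entropy has no a priori sign. It is negative at low temperatures for an atom near a metal wall [2], and negative values also occur in the sphere–plane and sphere–sphere geometries [3, 4]. The dipole approximation was treated systematically in Ref. [5], and the responsible scattering channels were identified in Refs. [6, 7]. Curvature corrections at short distances were found in Ref. [8], and low-temperature expansions for a conductive plane in Ref. [9]. The self-entropy of a plasma sphere, which is a different quantity, was considered in Refs. [10, 11].

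In Barton's model [12] a fullerene is a sphere of radius $R$ carrying a charged fluid of surface density $n$. It is characterized by $Q=\Omega R$, where $\Omega=4\pi ne^2/mc^2$. Khusnutdinov [13] derived the free energy of an atom at distance $d$ from this sphere, together with its low- and high-temperature limits. He concluded that the entropy $S$ is positive for small spheres and can be negative for large ones. The evidence was a numerical curve for hydrogen and $C_{60}$ at $d=R/2$, and the first order in $d/R$ for an ideal sphere. To our knowledge, the results available on the sign of $S$ are all numerical or confined to limiting regimes.

In this paper we prove the following statements for the exact multipole series and any isotropic ground-state atom.

**(A)** For all $d>0$ and $T>0$, the entropy is strictly decreasing in $Q$ at fixed $R$. It lies strictly between the entropy for the ideal sphere and the classical value, which it approaches as $Q\to0$.

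**(B)** If $Q\le1/10$, then $S>0$ for all $d>0$ and $T>0$.

**(C)** There is a constant $Q_\infty\in[114/23,\,6)$, defined after Eq. (26), with the following property. If $Q<Q_\infty$ and $d$ is large enough, then $S>0$ at all temperatures. If $Q>Q_\infty$ and $d$ is large enough, then $S<0$ at a temperature of order $\hbar c/k_Bd$.

Section 2 recalls the free energy. Section 3 establishes the required properties of the partial waves. Statements (A)–(C) are proved in Sec. 4 and discussed in Sec. 5. All decimals in the proofs are values of elementary functions at stated points.

## 2. The free energy of an atom near the plasma shell

We set $\hbar=c=k_B=R=1$ and write
$$r=d/R,\quad \chi=1+r,\quad \nu=l+\tfrac12,\quad \lambda=l(l+1),\quad u=x^2,\quad z=\chi x .$$
Let $s_l(x)=\sqrt{\pi x/2}\,I_\nu(x)$ and $e_l(x)=\sqrt{2x/\pi}\,K_\nu(x)$. The free energy of Ref. [13] can be written as
$$\mathcal F=-T\sum_{n\in\mathbb Z}\alpha(i\xi_n)\,g(\xi_n^2),\qquad g=\chi^{-2}\sum_{l\ge1}\nu\,(g_l^{\rm TE}+g_l^{\rm TM}),\tag{1}$$
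where $\xi_n=2\pi|n|T$ and
$$g_l^{\rm TE}=\frac{Qu\,q_l^2G_l^2}{1+QG_l},\qquad g_l^{\rm TM}=\frac{\Phi_lY_l^2}{D_l},\qquad D_l=Y_l+\frac uQ,\tag{2}$$
$$G_l=\frac{s_l(x)e_l(x)}x,\quad Y_l=-xs_l'(x)e_l'(x),\quad q_l=\frac{e_l(z)}{e_l(x)},\quad \Phi_l=\frac{e_l'(z)^2+\lambda e_l(z)^2/z^2}{e_l'(x)^2}.$$
We omit the index $l$ when possible. At zero frequency $Y_0\equiv Y(0)=\lambda/(2l+1)$, and
$$g(0)=\sum_{l\ge1}c_l,\qquad c_l=\nu(l+1)\chi^{-2l-4},\tag{3}$$
which does not depend on $Q$. The classical entropy is $\alpha(0)g(0)$.

The polarizability is a temperature-independent sum of oscillators,
$$\alpha(i\xi)=\int\frac{\omega_a^2}{\omega_a^2+\xi^2}\,d\mu(\omega_a).\tag{4}$$
Here $\mu\ne0$ is a finite positive measure on $[\omega_0,\infty]$ with $\omega_0>0$. This includes the single-oscillator and static models.

## 3. Properties of the partial waves

### 3.1. Phases

A function of $u$ is *completely monotone* (CM) if it is the Laplace transform of a positive measure on $t\ge0$. Sums and products of CM functions are CM. A *Stieltjes* function is a positive superposition of the functions $1/(u+\omega^2)$. It is CM, and if $f$ is Stieltjes then so is $f/(1+Qf)$ [14].

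Let $f$ be $e^{-ax}$ times a real rational function of $x$, with $f(0)>0$ and no zeros or poles in $\operatorname{Re}x\ge0$. Cauchy's formula for $u^{-1}\ln(f/f(0))$ gives
$$\ln\frac{f(u)}{f(0)}=-\frac2\pi\int_0^\infty\frac{u\,\Theta(\omega)}{\omega(\omega^2+u)}\,d\omega.\tag{5}$$
The *phase* $\Theta$ is the continuous argument of $f$ at $x=-i\omega$, with $\Theta(0)=0$. Any function of the form (5) with $\Theta\ge0$ is CM, and $f/f(0)$ is then the Laplace transform of a probability distribution. These distributions form Bondesson's class [14, 15].

Put $\zeta=i\omega h_l^{(1)}(\omega)=\eta+i\psi=Ae^{i\delta}$, so that $\psi=\omega j_l(\omega)$. Then
$$\zeta''=(\lambda/\omega^2-1)\zeta,\qquad \psi'\eta-\psi\eta'=1,\qquad \delta'=A^{-2},$$
and $A^2$ is a polynomial in $\omega^{-2}$ with positive coefficients. At $x=-i\omega$,
$$G=\psi\zeta/\omega,\qquad Y=-\omega\psi'\zeta'.\tag{6}$$
Both $G$ and $Y/u$ vanish at infinity and have nonnegative imaginary parts on this axis. By Cauchy's formula they are Stieltjes functions. Consequently $Y$ has a representation (5) with phase in $[-\pi,0]$ ([14], Theorem 6.10).

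Next define
$$M_l(x)=x^le_l(x),\qquad w=-xe_l'/e_l=l+xe_{l-1}/e_l,\qquad h_l=M_l^2(w^2+\lambda).$$
The function $M_l$ has no zeros in $\operatorname{Re}x\ge0$, and its phase is $\delta=\delta_l$. Thus $q_l$ has phase $\delta(\chi\omega)-\delta(\omega)\ge0$ and is CM, as is known from the theory of Bessel hitting times [16]. The function $\Phi$ is more delicate. We have
$$\Phi=\chi^{-2l-2}\,\frac{h(\chi x)}{[w(x)M(x)]^2}.\tag{7}$$

At $x=-i\omega$,
$$w=-\omega A'/A-i\omega/A^2=|w|e^{-i\vartheta},\qquad 0<\vartheta<\pi/2.$$
Since $w-x\to0$ at infinity, the minimum principle gives $\operatorname{Re}w>0$ for $\operatorname{Re}x\ge0$. So $wM$ and $h$ have no zeros there. Let $\gamma=2\delta-2\vartheta$ be the phase of $(wM)^2$, and let $\beta$ be the phase of $h$. Since $\arg(w^2+\lambda)\in(-2\vartheta,0)$ and $-\zeta'=|\zeta'|e^{i\gamma/2}$,
$$\gamma<\beta<2\delta,\qquad \gamma'=2(1-\lambda/\omega^2)/|\zeta'|^2.\tag{8}$$

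Hence $\gamma$ decreases up to $\omega=\sqrt\lambda$ and increases afterwards. It has one positive zero $j$, which is the first zero of $\psi'$. On $(0,j]$ we have $\gamma>-\pi$ and $\delta\le\vartheta<\pi/2$. On $(0,j)$ it follows that $\psi,\eta,\psi'>0$, $\eta'<0$ and $|\beta|<\pi$.

### 3.2. The sign of $\beta$

We show that
$$\beta_l\ge0\quad(l\ge2);\qquad \beta_1\ge0\ \text{ on }[0,\sqrt3],\qquad \beta_1>-0.6\ \text{ everywhere}.\tag{9}$$
For $\omega\ge j$, Eq. (8) already gives $\beta>0$. On $(0,j)$ we use $h=\omega^{2l}(\omega^2\zeta'^2+\lambda\zeta^2)$. It shows that $\beta$ has the sign of
$$I=\psi'\eta'+\lambda\psi\eta/\omega^2=\psi\eta(\lambda-a_1a_2)/\omega^2,\qquad a_1=\omega\psi'/\psi,\quad a_2=-\omega\eta'/\eta .$$

*Case $l\ge4$.* The number $j^2$ is the lowest eigenvalue of $-\partial_y^2+\lambda/y^2$ on $(0,1)$ with a Neumann condition at $y=1$. The trial function $y^{5/2}$ gives $j^2\le\frac32(\lambda+\frac{25}4)<2\lambda$. The Bessel equation gives
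$$I'=\psi\eta\,\omega^{-3}\big[(2\lambda-\omega^2)(a_1-a_2)-2\lambda\big].$$
On $(0,j)$ we have $0<a_1=l+1-\omega\psi_{l+1}/\psi_l<l+1$. At a zero of $I$, therefore, $a_2=\lambda/a_1>l$. Then $a_1-a_2<1$, and so $I'<0$. Thus $I$ can cross zero only downwards. Since $I(j)>0$, it is positive on $(0,j)$.

*Cases $l=1,2,3$.* Differentiating the argument of $h$ shows that $\beta'$ has the sign of
$$(2\lambda/\omega^2-1)(\lambda A^2/\omega^2-|\zeta'|^2)+2\lambda AA'/\omega^3 .$$
With $s=\omega^2$, this is a positive multiple of
$$s^2-7s+11,\qquad (s-9)(s^2-12s-18),\qquad s^4-42s^3+351s^2+1395s+6885,$$
respectively.

For $l=3$, the quartic has at most two positive roots by Descartes' rule, and it is negative at $s=25$. Also $-5^4\psi'(5)=145\sin5+525\cos5>0$, so $j<5$. Hence $\beta$ has no local minimum in $(0,j)$, and it is nonnegative at both ends.

For $l=2$,
$$h_2=e^{-2x}(90+180x+162x^2+84x^3+27x^4+6x^5+x^6).$$
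The only local minimum of $\beta$ is at $s=6+3\sqrt6$. Its value is
$$2\omega-2\pi-\arctan\frac{\omega(288-12s)}{360}=0.109\ldots>0 .$$

For $l=1$,
$$h_1=e^{-2x}(3+6x+5x^2+2x^3+x^4).$$
The only local minimum is at $s=(7+\sqrt5)/2$. Its value is
$$2\omega-2\pi+\arctan\frac{\omega(s-3)}{s-4}=-0.590\ldots$$
On $[0,\sqrt3]$ the phase rises and then falls to $2\sqrt3-\pi>0$. This proves (9).

### 3.3. Complete monotonicity of $\Phi$

Set $\omega_1=\sqrt\lambda$ for $l\ge2$, and $\omega_1=\sqrt3/2$ for $l=1$. Let $E$ be the CM function with $E(0)=1$ and phase $-\gamma\,\mathbf 1_{\omega<\omega_1}$. We prove that, for all $l\geq1$ and $\chi>1$,
$$\Phi=\Phi(0)\,P\,E,\quad\text{where $P$ is the Laplace transform of a probability distribution.}\tag{10}$$
In particular, $\Phi$ is CM.

By (7), the phase of $P$ is $\beta(\chi\omega)-\gamma(\omega)\mathbf 1_{\omega>\omega_1}$. For $\omega\ge\sqrt\lambda$ it is positive, because $\beta(\chi\omega)>\gamma(\chi\omega)\ge\gamma(\omega)$. Together with (9), this settles $l\ge2$.

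Now let $l=1$, so that $\gamma_1=2\omega-2\arg(1-\omega^2+i\omega)$. Suppose first that $\chi\le2$. For $\omega\le\omega_1$ we have $\beta(\chi\omega)\ge0$ by (9). For $\omega_1\le\omega\le\sqrt2$ we have
$$\gamma(\omega)\le\gamma(\omega_1)=\sqrt3-2\arctan(2\sqrt3)<-0.8<\beta(\chi\omega).$$
So the phase of $P$ is again nonnegative.

For $\chi\ge2$ the phase can be negative, and we use a mixture instead. The standard integral
$$M_n(2z)=\frac{2^n}{\sqrt\pi}\int_0^\infty s^{n-1/2}e^{-s-z^2/s}ds\tag{11}$$
and the identity $16h_1(z)=(M_4-6M_3+11M_2)(2z)$ give
$$h_1(z)=\frac1{\sqrt\pi}\int_0^\infty s^{3/2}\Big(s^2-3s+\frac{11}4\Big)e^{-s-z^2/s}ds.\tag{12}$$
Moreover,
$$s^{-7}\Big(s^2-3s+\frac{11}4\Big)=\int_0^\infty e^{-ys}\,\frac{y^4(11y^2-72y+120)}{2880}\,dy .$$
The last weight is positive because $72^2<4\cdot11\cdot120$. Hence $h_1(\chi x)/3$ is a probability average of $M_9(2\Lambda x)/M_9(0)$ over $\Lambda=\chi\sqrt{1+y}\ge2$. Accordingly, $P$ is the same average of functions $P^{(\Lambda)}$ with phases
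$$\delta_9(2\Lambda\omega)-\gamma_1(\omega)\mathbf 1_{\omega>\omega_1}.$$

It remains to check that $\delta_9(4\omega)\ge\gamma_1(\omega)$ for $\omega\ge j$. The function $A$ is log-convex, hence convex, and $A''=(\lambda/\omega^2-1)A+A^{-3}$. Therefore $\delta'^2\ge1-\lambda/\omega^2$. Since $\gamma_1(\sqrt{7.5})=-0.008\ldots<0$, we have $j^2>7.5$. For $\omega\ge j$ it follows that
$$\frac{d}{d\omega}\delta_9(4\omega)\ge4\sqrt{1-\frac{90}{120}}=2>\gamma_1'(\omega).$$
As $\gamma_1(j)=0$, this completes the proof of (10).

### 3.4. Two bounds

For $\omega\ge\sqrt\lambda$ the function $|\zeta'|$ increases to $1$, since $(|\zeta'|^2)'=2(\lambda/\omega^2-1)AA'$. By (6), $|Y|\le\omega$ there.

For $\omega\le\sqrt\lambda$, $\psi'$ is increasing, so $|\operatorname{Im}Y|=\omega\psi'^2\le\omega$. The Wronskian and (9) give
$$0\le\operatorname{Re}Y=\frac{a_1a_2}{a_1+a_2}\le\frac{\sqrt{a_1a_2}}2\le\frac{\sqrt\lambda}2 .$$
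Applying the Phragmén–Lindelöf principle to the bounded function $Y/(x+\sqrt\lambda/2)$, we obtain
$$|Y|\le|x|+\sqrt\lambda/2,\qquad\operatorname{Re}x\ge0.\tag{13}$$

For real $x$ we have $l\le w\le l+x$ and $G\le1/3$, and both $x^le_l$ and $e^xe_l$ decrease. Hence, for any $\chi'\in[1,\chi]$, the $l$-th term of $g$ is at most
$$C(Q)\,l^2(1+z)^3\chi^{-4}q_l^2,\qquad\text{with}\quad q_l\le\chi'^{-l}e^{-(\chi-\chi')x}.\tag{14}$$
In particular the series converges, and $g$ decays exponentially in $x$.

## 4. The entropy

### 4.1. Dependence on the plasma parameter

From Eq. (2),
$$\frac1u\frac{\partial g}{\partial Q}=\chi^{-2}\sum_l\nu\left[q_l^2\Big(\frac{G_l}{1+QG_l}\Big)^2+\Phi_l\Big(\frac{Y_l/u}{1+QY_l/u}\Big)^2\right].$$
By Sec. 3, every factor on the right is CM. For $u>0$, $g$ vanishes as $Q\to0$. Integrating over $Q$, we find
$$\frac{g(u)}u=\int_0^\infty e^{-ut}k(t)\,dt,\tag{15}$$
where $k=k^{\rm TE}+k^{\rm TM}\ge0$, and $k$ increases with $Q$.

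Insert (15) in the terms $n\ne0$ of (1). Then $S=-\partial_T\mathcal F$ becomes
$$S=\alpha(0)g(0)-\int_0^\infty k(t)f_T(t)\,dt,\qquad f_T(t)=-\partial_T\Big[T\sum_n\alpha(i\xi_n)\xi_n^2e^{-t\xi_n^2}\Big].\tag{16}$$
Differentiation under the integral is allowed. Indeed, $|f_T|\le C\sum_n\xi_n^2e^{-t\xi_n^2/2}$ locally uniformly in $T$, and this is integrable against $k$ by (14).

To find the sign of $f_T$, we use
$$\partial_T\Big[T\sum_n\frac v{v+\xi_n^2}\Big]=\varphi(v)\equiv\Big(\frac{\sqrt v/2T}{\sinh(\sqrt v/2T)}\Big)^2=\prod_{n\ge1}\Big(1+\frac v{\xi_n^2}\Big)^{-2}.$$
The product shows that $\varphi$ is the Laplace transform of a random variable $X_T$ with positive density, namely a sum of independent exponential variables [17]. By partial fractions,
$$\int_0^\infty e^{-vt}f_T(t)\,dt=\int\omega_a^2\,\frac{\varphi(v)-\varphi(\omega_a^2)}{\omega_a^2-v}\,d\mu(\omega_a).$$
The integrand is the transform of the density of $X_T-X_a$, restricted to $t>0$. Here $X_a$ is an independent exponential variable of rate $\omega_a^2$, and $X_a=0$ in the static limit. Therefore
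$$f_T>0,\qquad\int_0^\infty f_T\,dt\le\alpha(0).\tag{17}$$

Equations (15)–(17) show that $S$ is strictly decreasing in $Q$. The limits $Q\to0$ and $Q\to\infty$ follow by monotone convergence. This proves **(A)**. The same equations give
$$S\ge\int_0^\infty K(t)f_T(t)\,dt,\qquad K=K^{\rm TM}-k^{\rm TE},\qquad K^{\rm TM}=g(0)-k^{\rm TM}.\tag{18}$$

### 4.2. Small spheres

By (A) and (18), statement (B) follows if $K(t)>0$ for all $t$ at $Q=1/10$.

For a function $f$ with $f(0)=1$, define its *tail* $\bar f$ by
$$\frac{1-f(u)}u=\int_0^\infty e^{-ut}\bar f(t)\,dt .$$
If $P$ is the transform of a random variable $X\ge0$, then $\bar P(t)=\operatorname{Prob}(X>t)$. Also $\overline{Pf}=\bar P+\bar f*dP$, where $dP$ is the law of $X$. Thus an inequality $\bar f_1\ge c\bar f_2$ with $0<c\le1$ is preserved when both $f_i$ are multiplied by $P$.

**The TM modes.** By (10),
$$K^{\rm TM}=\sum_lc_l\,\overline{P_lV_l},\qquad V=\Delta H,\qquad \Delta=Y_0/D,\qquad H=E\,(Y/Y_0)^2 .$$
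The functions $V$ and $\Delta$ do not depend on $\chi$. They are analytic and bounded in the $u$-plane cut along the negative axis, and continuous up to the cut. For this note that $D$ has no zero on the cut: by (6), $\operatorname{Im}D=0$ forces $Y=0$. For $f=V$ or $f=\Delta$, Cauchy's theorem on a slit disc gives
$$m_f(W)\equiv\frac2\pi\int_0^W\operatorname{Im}f\big|_{x=-i\omega}\frac{d\omega}\omega=1-\frac1{2\pi}\int_{-\pi}^{\pi}f(W^2e^{i\phi})\,d\phi.\tag{19}$$
Also $(1-f)/u=\int dm_f/(\omega^2+u)$, and hence
$$\bar f(t)=2t\int_0^\infty\omega\,m_f(\omega)e^{-t\omega^2}d\omega .$$
The measure $dm_\Delta=(2/\pi)Y_0\psi'^2|D|^{-2}d\omega$ is a probability measure. Since $u\Delta\to QY_0$ at infinity, $\int\omega^2dm_\Delta=QY_0$.

We claim that $m_V\ge m_\Delta/3$.

First let $W\le\omega_1$. On $(0,j)$ the phase of $Y$ is $\gamma/2$. So the phase of $H$ vanishes below $\omega_1$ and lies in $[-2\pi,0]$ above it. By (5), $H(-\omega^2)\ge(1-\omega^2/\omega_1^2)^2$ for $\omega<\omega_1$. Chebyshev's inequality for two decreasing functions then gives
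$$m_V(W)\ge\int\mathbf 1_{\omega\le W}\,(1-\omega^2/\omega_1^2)_+^2\,dm_\Delta\ge\Big(1-\frac{2QY_0}{\omega_1^2}\Big)m_\Delta(W)\ge0.8\,m_\Delta(W).$$

Now let $W\ge\omega_1$. On $|u|=W^2$ we have $|E|\le1$, because $\operatorname{Re}[u/(\omega^2+u)]\ge0$ whenever $|u|\ge\omega^2$. With (13), this yields
$$|V|\le\frac{Qy^2}{Y_0(1-Qy/\omega_1)},\qquad y=1+\frac{\sqrt\lambda}{2\omega_1}.\tag{20}$$
The right side is below $0.63$ for $l=1$ and below $0.2$ for $l\ge2$. By (19), $m_V(W)\ge1/3$, which proves the claim. Thus
$$K^{\rm TM}\ge\frac13\sum_lc_l\,\overline{P_l\Delta_l}\ge\frac13\sum_lc_l\bar\Delta_l.\tag{21}$$

We need two lower bounds on $\bar\Delta_l=\int e^{-t\omega^2}dm_\Delta$. The first follows from Jensen's inequality and $Y_0\le2l/3$. For the second, take $l=1$ and $\omega\le1/4$. Then $\psi'\ge\frac23\omega(1-\omega^2/5)$, and Sec. 3.4 gives $|D|^2\le\frac12+\frac1{16}$. So $dm_\Delta\ge0.32\,\omega^2d\omega$, and we integrate over $\omega\le t^{-1/2}$. The results are
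$$\bar\Delta_l\ge e^{-lt/15},\qquad\qquad\bar\Delta_1\ge0.03\,t^{-3/2}\quad(t\ge16).\tag{22}$$

**The TE modes.** The bounds in this paragraph hold for any $Q$. The difference $Qq^2G^2-g_l^{\rm TE}/u=Q^2q^2G^3/(1+QG)$ is CM. So $k^{\rm TE}$ is at most the inverse Laplace transform of $Q\chi^{-2}\sum\nu q_l^2G_l^2$.

Let $\rho^2=1+\chi^2-2\chi\cos\theta$, and let $\langle\cdot\rangle$ denote the average over the unit sphere. The Legendre coefficients of $e^{-x\rho}/\rho$ are $2\nu q_lG_l/\chi$. Parseval's identity for this function and for its $\theta$-derivative gives
$$\frac2{\chi^2}\sum_{l\ge0}\nu q_l^2G_l^2=\Big\langle\frac{e^{-2x\rho}}{\rho^2}\Big\rangle,\qquad\frac2{\chi^2}\sum_{l\ge1}\nu\lambda q_l^2G_l^2=\Big\langle\frac{\chi^2\sin^2\theta}{\rho^6}(1+x\rho)^2e^{-2x\rho}\Big\rangle .$$
All terms on the left are CM. Inverting the first identity, we obtain
$$k^{\rm TE}\le\frac Q{4\chi\sqrt\pi\,t^{3/2}}\int_r^\infty e^{-\rho^2/t}d\rho\le\frac Q{8\chi t}e^{-r^2/t}.\tag{23}$$

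By (11), the inverse transform of $(1+x\rho)^2e^{-2x\rho}$ is $\rho^{-2}F(\rho^2/t)$, where
$$F(s)=\pi^{-1/2}s^{5/2}(s+\tfrac12)e^{-s}\le\min\{0.343\,s^{5/2},\,1.57\}.$$
The two maxima involved are at $s=1/2$ and $s=(3+\sqrt{14})/2$. We also have
$$\langle\rho^{-3}\sin^2\theta\rangle=\tfrac23\chi^{-3},\qquad\langle\rho^{-8}\sin^2\theta\rangle=\tfrac23(\chi^2-1)^{-4}.$$
Since $\lambda\ge2$, the second identity gives
$$k^{\rm TE}\le\frac Q{6\chi^6}\min\Big\{0.343\,\sigma^{5/2},\ \frac{1.57}{(1-\chi^{-2})^4}\Big\},\qquad\sigma=\frac{\chi^2}t.\tag{24}$$

**Comparison at $Q=1/10$.** There are three regions.

(i) *$\chi\le2$ and $t\le1$.* Put $y=\chi^{-2}e^{-t/15}$, so that $\chi^2(1-y)\le3r+t/15$. By (21) and (22),
$$K^{\rm TM}\ge\frac1{3\chi^4}\sum_ll(l+1)y^l\ge\frac{2y}{3\chi^4(1-y)^2}\ge\frac{0.62}{\chi^2(3r+t/15)^2}.$$
Then (23) gives
$$\frac{k^{\rm TE}}{K^{\rm TM}}\le\frac{(18r^2/t+2t/225)\,e^{-r^2/t}}{40\cdot0.62}<0.3 .$$

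(ii) *$\chi\le2$ and $t\ge1$.* Here $K^{\rm TM}\ge\chi^{-6}\bar\Delta_1$, while (24) gives $k^{\rm TE}\le0.19\,\chi^{-6}t^{-5/2}$. By (22), $\bar\Delta_1\ge0.34$ for $t\le16$, and $\bar\Delta_1\ge0.48\,t^{-5/2}$ for $t\ge16$. So $K>0$.

(iii) *$\chi\ge2$.* Let
$$Z=M_9(4x)/M_9(0),\qquad J_\Lambda=M_9(2\Lambda x)/M_9(4x).$$
The function $J_\Lambda$ has nonnegative phase, and $P^{(\Lambda)}=J_\Lambda P^{(2)}$. The average of $J_\Lambda Z$ over $\Lambda$ is $\Xi=h_1(\chi x)/3$. From (11) and (12),
$$\bar Z\le\frac{(4/t)^{19/2}}{\Gamma(21/2)},\qquad 3\bar\Xi=\frac1{\sqrt\pi}\int_0^\sigma s^{3/2}\Big(s^2-3s+\frac{11}4\Big)e^{-s}ds.\tag{25}$$

We have $\bar\Delta_1\ge0.87\,\bar Z$ for all $t$. For $t\le2$ this holds because $e^{-2/15}>0.87$. For $t\ge2$ it follows from (22) and $\bar Z<10^{-3}(2/t)^{19/2}$. Dropping the factor $P^{(2)}$ can only lower a tail, so $\overline{P_1\Delta_1}\ge0.87\,\bar\Xi$.

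On $[0,3]$ the minimum of $(s^2-3s+\frac{11}4)e^{-s}$ is at $s=(5-\sqrt2)/2$, and it exceeds $0.097$. Hence (21) and (24) give
$$\chi^6K^{\rm TM}\ge0.0063\min\{\sigma,3\}^{5/2}>\min\{0.0058\,\sigma^{5/2},\,0.084\}\ge\chi^6k^{\rm TE}.$$
Thus $K>0$ in all three regions, and **(B)** is proved.

### 4.3. Large separations

Let $\chi\to\infty$ and put $\tau=T\chi$. By (14) with $\chi'=\chi/2$, the function
$$\mathcal G(z)=\chi^6\alpha(iz/\chi)\,g(z^2/\chi^2)/\alpha(0)$$
is bounded by $Ce^{-z/2}$, and the terms $l\ge2$ contribute $O(\chi^{-2})$ to it. Its limit is
$$\mathcal G_b(z)=h_1(z)+bz^2(1+z)^2e^{-2z},\qquad b=\frac Q{2(3+Q)}.$$

The function $\mathcal G/z^2$ is CM in $z^2$. Its derivatives therefore converge locally uniformly. The inequality $u|f'(u)|\le2f(u/2)$, valid for CM functions, also gives $|(z\mathcal G)'|\le Ce^{-z/4}$. Hence
$$\frac{\chi^6S}{\alpha(0)}=\sum_{n\in\mathbb Z}(z\mathcal G)'\big|_{z=2\pi|n|\tau}$$
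converges to a function $S_b(\tau)$, uniformly for $\tau\ge\varepsilon$ with any $\varepsilon>0$. Moreover, $S_b(\infty)=3$.

This limit is the entropy of two dipoles studied in Ref. [5]. We need it in Poisson-resummed form. Since
$$\int_0^\infty\mathcal G_b\cos(2\sqrt v\,z)\,dz=\frac{23+7b-(14+46b)v+(11-5b)v^2}{4(1+v)^5},$$
we obtain
$$S_b(\tau)=\frac1{\pi\tau}\sum_{m\ge1}\frac{v_m\Pi_b(v_m)}{(1+v_m)^6},\qquad v_m=\frac{m^2}{4\tau^2},\tag{26}$$
$$\Pi_b(v)=129+81b-(78+174b)v+(33-15b)v^2 .$$
Define
$$b_\infty=\sup\{b:\ S_b(\tau)>0\text{ for all }\tau>0\},\qquad Q_\infty=\frac{6b_\infty}{1-2b_\infty}.$$

The discriminant of $\Pi_b$ is $576(61b-19)(b+1)$. So $S_b>0$ for $0\le b\le19/61$, which means $Q_\infty\ge114/23$.

For $b=\tau=1/3$ we have $\Pi_b=156-136v+28v^2$ and $v_m=9m^2/4$. Using $\Pi_b\le28v^2$ for $m\ge3$, we find
$$\sum_m\frac{m^2\Pi_b(v_m)}{(1+v_m)^6}\le-\frac{8.25}{3.25^6}+0.0048+\frac{28}{2.25^4}\sum_{m\ge3}m^{-6}<-0.0003 .$$
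Hence $Q_\infty<6$. The numerical threshold $\gamma_\beta\approx0.66$ reported in Ref. [5] corresponds to $b=\gamma_\beta/2\approx0.33$, in agreement with these bounds.

The function $S_b$ is affine in $b$, and $S_0>0$. So $S_b$ is positive everywhere if $Q<Q_\infty$, and negative somewhere if $Q>Q_\infty$. This proves the second half of (C), and the first half for $\tau\ge\varepsilon$.

The region $\tau\to0$ needs a separate argument, because the dipole approximation is not uniform there: it misses the $T^3$ term of Ref. [13]. By (A), it is enough to prove $S>0$ for $Q=6$, large $\chi$ and $\tau\le\varepsilon$, with $\varepsilon$ independent of $\chi$.

For any $Q$, $m_V$ is nonnegative on $[0,\omega_1]$ and bounded. By (19) and (20), $m_V\ge0$ everywhere once $l\ge l_0$, for some fixed $l_0$. These terms contribute nonnegatively to $K^{\rm TM}$. For $l<l_0$ we have $\bar V\ge-Ce^{-\omega_1^2t}$.

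For $l<l_0$, the phase of $P_l$ (of each $P^{(\Lambda)}$ if $l=1$) is at least $2(\chi-1)\omega-C$. It therefore exceeds $\pi$ for $\omega^2\ge\kappa$, where $\kappa=O(\chi^{-2})$. So $P$ is the product of $\kappa/(\kappa+u)$ and the transform of a probability distribution. Its density is then at most $\kappa\bar P$, and $\bar P(t-t')\le e^{\kappa t'}\bar P(t)$. It follows that
$$\overline{PV}\ge\Big(1-\frac{C\kappa}{\omega_1^2-\kappa}\Big)\bar P=\big(1-O(\chi^{-2})\big)\bar P\ge0 .$$

For $l=1$, the factorization in (iii) gives $\bar P_1(t)\ge\bar\Xi(1.01t)-\bar Z(0.01t)$. By (25), $3\bar\Xi\sim1.1\,\pi^{-1/2}\sigma^{5/2}$ as $\sigma\to0$. Hence there is a $\sigma_0>0$ such that, for large $\chi$, we have $\chi^6K^{\rm TM}\ge0.5\,\sigma^{5/2}$ for $\sigma\le\sigma_0$. Combining this with (24),
$$\chi^6K\ge0.15\,\sigma^{5/2}\quad(\sigma\le\sigma_0),\qquad\qquad\chi^6K\ge-5\quad(\text{all }\sigma).$$

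We insert these bounds in (18). The variable $X_T$ scales as $T^{-2}$. So for small $\tau$, the difference $X_T-X_a$ lies in $[1/2T^2,\,2/T^2]$ with probability bounded below. This interval contributes at least a positive constant times $\alpha(0)\chi^{-6}\tau^5$.

The region $\sigma>\sigma_0$ has probability at most
$$\operatorname{Prob}(X_T\le2\chi^2/\sigma_0)+\operatorname{Prob}(X_a\ge X_T/2)\le e\,\varphi(\sigma_0/2\chi^2)+\varphi(\omega_0^2/2).$$
This vanishes faster than any power of $\tau$, uniformly in $\chi$. Therefore $S>0$ for small $\tau$, which completes the proof of **(C)**.

## 5. Conclusion

The Casimir–Polder entropy of an atom outside a plasma sphere decreases strictly with $Q$ at every separation and temperature. The region of negative entropy in the $(d,T)$ plane can therefore only grow with $Q$, and it always lies inside the region for the ideal sphere.

By monotonicity and continuity, there is a universal number $Q_c$ such that $S\ge0$ for all atoms, separations and temperatures if and only if $Q\le Q_c$. Statements (B) and (C) give
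$$\tfrac1{10}\le Q_c\le Q_\infty<6 .$$
The threshold at large separations is exactly $Q_\infty$. We have not determined $Q_c$ itself, and the constant $1/10$ is not optimized. Whether $Q_c=Q_\infty$ remains open.

For a shell with $N$ fluid electrons, $Q=Ne^2/mc^2R$. For $C_{60}$ with $N=60$ this is about $5\times10^{-4}$. The value $4.94\times10^{-2}$ used in Ref. [13] is also below $1/10$. Thus the positivity seen there for one atom at one distance holds for every atom at every distance.

The disappearance of negative entropy for $d/R>0.085$, found in Ref. [13] to first order in $d/R$, does not persist to large distances. For every $Q>Q_\infty$, a distant atom has negative entropy at intermediate temperatures, between the positive low- and high-temperature regimes.
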